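\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Tset}{\mathbb{T}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Dset}{\mathbb{D}}
\newcommand{\oDset}{\overline{\mathbb{D}}}
\newcommand{\Iset}{\mathbb{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Pt}{\tilde{P}}
\newcommand{\At}{\tilde{A}}
\newcommand{\Bt}{\tilde{B}}
\newcommand{\ph}{\hat{p}}
\newcommand{\rh}{\hat{r}}

\title[Spectral characterization in the plane]{Spectral characterization of Bernstein--Szeg\H{o} measures in the plane}
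\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geronimo and Iliev introduced a family of absolutely continuous measures on $\Rset^2$ whose matrix recurrence coefficients in both variables are eventually those of the Chebyshev polynomials. They asked whether this property characterizes their family among absolutely continuous measures and, as a harder problem, for a description of all measures which have it. We solve both problems. The first has an affirmative answer. For the second we give an explicit one-to-one parametrization, with sharp degree bounds, by three polynomials and a finite set. The singular part is carried by finitely many horizontal and vertical segments and finitely many points. Some point masses are forced by the segments. The others lie at nodes of the curve on which the denominator of the weight vanishes, and each of them can be included or omitted independently.
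\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{se1}

\subsection{Measures on $\Rset$}\label{ss1.1}
The orthonormal polynomials of a measure on the real line satisfy a recurrence $xp_k=a_{k+1}p_{k+1}+b_kp_k+a_kp_{k-1}$. For the Chebyshev measure
$$d\sigma(x)=\frac{2}{\pi}\sqrt{1-x^2}\,\chi_{(-1,1)}(x)\,dx$$
we have $a_{k+1}=\frac12$ and $b_k=0$ for every $k$. The measures for which
\begin{equation}\label{eq:free1}
a_{k+1}=\tfrac12,\qquad b_k=0\qquad\text{for all }k\ge n
\end{equation}
are completely known. To describe them, write $x=\frac12(z+1/z)$, so that $\Iset=(-1,0)\cup(0,1)$ is mapped bijectively onto $\Rset\setminus[-1,1]$. We call $u\in\Rset[z]$ a {\em Jost polynomial} if $u(0)\ne0$, the zeros of $u$ in the closed unit disk are real and simple, and $z_0u'(z_0)u(1/z_0)>0$ at every zero $z_0\in\Iset$. For such $u$ we set
\begin{equation}\label{eq:sigmau}
d\sigma_u(x)=\frac{d\sigma(x)}{u(z)u(1/z)}+\sum_{z_0\in\Iset,\ u(z_0)=0}\rho_u(z_0)\,\delta_{x_0},
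\qquad \rho_u(z_0)=\frac{(z_0-1/z_0)^2}{z_0u'(z_0)u(1/z_0)}.
\end{equation}
Then \eqref{eq:free1} holds exactly for the measures $\sigma_u$ with $\deg u\le 2n$. The absolutely continuous ones are the classical Bernstein--Szeg\H{o} measures \cite{Szego}. For the general case see \cite{GS,GC,DS,GI17}.

\subsection{Measures on $\Rset^2$}\label{ss1.2}
Let $\cL$ be a linear functional on $\Rset[x,y]$ which is {\em positive}, meaning that $\cL(F^2)>0$ for $F\ne0$. Following \cite{DGIM}, we fix $\ell$ and orthonormalize the monomials $1,y,\dots,y^\ell,x,xy,\dots,xy^\ell,x^2,\dots$ in this order. Let $P_{k,\ell}$ be the column of the $\ell+1$ polynomials which come from $x^k,\dots,x^ky^\ell$. Exchanging the variables gives columns $\Pt_{k,\ell}$ of length $k+1$. These vectors satisfy recurrences with square matrix coefficients,
\begin{align*}
xP_{k,\ell}&=A_{k+1,\ell}P_{k+1,\ell}+B_{k,\ell}P_{k,\ell}+A_{k,\ell}^tP_{k-1,\ell},\\
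y\Pt_{k,\ell}&=\At_{k,\ell+1}\Pt_{k,\ell+1}+\Bt_{k,\ell}\Pt_{k,\ell}+\At_{k,\ell}^t\Pt_{k,\ell-1}.
\end{align*}
The analog of \eqref{eq:free1} studied by Geronimo and Iliev \cite{GI} is that, for all $k\ge n$ and $\ell\ge m$,
\begin{subequations}\label{eq:free}
\begin{align}
A_{k+1,\ell}&=\tfrac12 I_{\ell+1}, & B_{k,\ell}&=0,\label{eq:freea}\\
\At_{k,\ell+1}&=\tfrac12 I_{k+1}, & \Bt_{k,\ell}&=0.\label{eq:freeb}
\end{align}
\end{subequations}

Write $y=\frac12(w+1/w)$, and for $\omega\in\Rset[z,w]$ put
$$\Omega(x,y)=\omega(z,w)\,\omega(1/z,w)\,\omega(z,1/w)\,\omega(1/z,1/w).$$
Extending examples from \cite{GI08,DGIX}, Theorem 1.1 of \cite{GI} states that \eqref{eq:free} holds with $n=n_0+n_1$ and $m=m_0+m_1$ for every finite measure
\begin{equation}\label{eq:BS}
d\mu(x,y)=\frac{d\sigma(x)\,d\sigma(y)}{q_1(x)q_2(y)\Omega(x,y)},
\end{equation}
where $\omega\in\Rset_{n_0,m_0}[z,w]$ has no zeros in the open bidisk, and $q_1\in\Rset_{2n_1}[x]$, $q_2\in\Rset_{2m_1}[y]$ are positive on $(-1,1)$. The converse results \cite[Theorems 1.3 and 4.12]{GI} start from certain polynomial identities and nonvanishing conditions, and not from \eqref{eq:free}. The introduction of \cite{GI} leaves two questions open.
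\begin{enumerate}[(I)]
\item Is every absolutely continuous measure satisfying \eqref{eq:free} of the form \eqref{eq:BS}?
\item Which measures on $\Rset^2$ satisfy \eqref{eq:free}?
\end{enumerate}
The corresponding problem on the bi-circle was solved in \cite{GI14}. For (II), the examples with a singular part known to us are products of measures \eqref{eq:sigmau} and the family in \cite[Section 4]{GI08} and \cite[Section 7.1]{GI}. That family has mass on a vertical segment and possibly at one more point of the same line.

We answer both questions. Given real polynomials $\omega(z,w)$, $\phi(z)$, $\psi(w)$, put
\begin{equation}\label{eq:pq}
\begin{aligned}
q_1(x)&=\phi(z)\phi(1/z), &\qquad p(x,w)&=\psi(w)\,\omega(z,w)\,\omega(1/z,w),\\
q_2(y)&=\psi(w)\psi(1/w), & \ph(z,y)&=\phi(z)\,\omega(z,w)\,\omega(z,1/w).
\end{aligned}
\end{equation}

\begin{Definition}\label{de:adm}
The triple $(\omega,\phi,\psi)$ is {\em admissible} if the following hold.
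\begin{enumerate}[(A1)]
\item $\omega$ has no zeros in the open bidisk and no nonconstant factor depending on only one variable, and $\omega(0,0)>0$.
\item $\phi$ and $\psi$ are Jost polynomials with $\phi(0)=\psi(0)=1$, and the measure \eqref{eq:BS} is finite.
\item $p(x_0,\cdot)$ is a Jost polynomial for every zero $z_0\in\Iset$ of $\phi$, and $\ph(\cdot,y_0)$ is a Jost polynomial for every zero $w_0\in\Iset$ of $\psi$.
\end{enumerate}
\end{Definition}

The point masses are located by the two functions
$$f(z,w)=\phi(z)\,\omega(z,1/w),\qquad g(z,w)=\psi(w)\,\omega(1/z,w).$$
With the bracket $\{f,g\}=zw(\partial_zf\,\partial_wg-\partial_wf\,\partial_zg)$ we define
\begin{gather*}
\Delta(z,w)=\phi(1/z)\,\psi(1/w)\,\omega(z,w)\,\omega(1/z,1/w)\,\{f,g\},\\
Z=\{(z,w)\in\Iset^2: f=g=0,\ \Delta>0\},\qquad Z_0=\{(z,w)\in Z:\phi(z)\psi(w)=0\}.
\end{gather*}
The set $Z$ is finite, since its points are transversal intersections of two algebraic curves. Let $\Gamma=\{(x,y):\min(|x|,|y|)\le1\}$. To an admissible triple and a set $S$ with $Z_0\subset S\subset Z$ we attach the measure
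\begin{equation}\label{eq:mu}
d\mu=\chi_\Gamma(x,y)\frac{d\sigma_\phi(x)\,d\sigma_\psi(y)}{\Omega(x,y)}
+\sum_{(z_0,w_0)\in S}\frac{(z_0-1/z_0)^2(w_0-1/w_0)^2}{\Delta(z_0,w_0)}\,\delta_{(x_0,y_0)}.
\end{equation}
The first term consists of the measure \eqref{eq:BS} on the square, one vertical segment for each zero of $\phi$ in $\Iset$, and one horizontal segment for each zero of $\psi$ in $\Iset$.

\begin{Theorem}\label{th:main}
Let $\cL$ be a positive linear functional on $\Rset[x,y]$ and let $n,m\in\Nset_0$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item Equations \eqref{eq:free} hold for all $k\ge n$ and $\ell\ge m$.
\item There are infinitely many $\ell$ such that \eqref{eq:freea} holds for all $k\ge n$, and infinitely many $k$ such that \eqref{eq:freeb} holds for all $\ell\ge m$.
\item $\cL$ is integration against a measure \eqref{eq:mu}, where $(\omega,\phi,\psi)$ is admissible, $Z_0\subset S\subset Z$, and
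\begin{equation}\label{eq:deg}
\deg\phi+2\deg_z\omega\le2n,\qquad \deg\psi+2\deg_w\omega\le 2m.
\end{equation}
\end{enumerate}
The quadruple $(\omega,\phi,\psi,S)$ is uniquely determined by $\cL$.
\end{Theorem}

The measure \eqref{eq:mu} has compact support, so no other measure has the same moments. Thus Theorem~\ref{th:main} answers (II). It also answers (I).

\begin{Corollary}\label{co:ac}
Suppose that a measure $\mu$ satisfies \eqref{eq:free} for all $k\ge n$, $\ell\ge m$, and gives zero mass to every horizontal and vertical line. Then $\mu$ is of the form \eqref{eq:BS} with $n_0+n_1=n$ and $m_0+m_1=m$. In particular, this holds if $\mu$ is absolutely continuous.
\end{Corollary}

The points of $Z\setminus Z_0$ correspond to nodes of the curve $\Omega(x,y)=0$, and the masses there do not occur in the earlier examples. They can be present when $\phi=\psi=1$ and there are no segments at all. For instance, if $\omega=1-\frac25z-\frac25w$, then both
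\begin{equation}\label{eq:ex}
\frac{d\sigma(x)\,d\sigma(y)}{\Omega(x,y)}\qquad\text{and}\qquad
\frac{d\sigma(x)\,d\sigma(y)}{\Omega(x,y)}+\frac{375}{16}\,\delta_{(5/4,\,5/4)}
\end{equation}
satisfy \eqref{eq:free} with $n=m=1$. No other measure with this absolutely continuous part satisfies \eqref{eq:free}.

Our starting point is the observation in \cite{GI} that the matrix weight behind \eqref{eq:freea} is governed by the reproducing kernels of the conditional measures of $y$ given $x$. Letting $k\to\infty$ in \eqref{eq:freeb}, we show that these conditional measures are of the form \eqref{eq:sigmau}. Equation \eqref{eq:freea} then forces their Jost polynomials to depend polynomially on $x$, up to a scalar factor. The singular part is found from two local identities for matrix point masses. Finally, a Jacobian computation shows that the two variables prescribe the same mass at each point.

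Section~\ref{se2} contains the one-dimensional facts, and Section~\ref{se3} the local identities. In Section~\ref{ss4.1} we find all singular parts compatible with \eqref{eq:freea} when the conditional measures are as above, which extends the recurrence statement of \cite[Theorem 1.2]{GI}. We do not classify the solutions of \eqref{eq:freea} alone. Theorem~\ref{th:main} is proved in Section~\ref{ss4.2}, and examples are worked out in Section~\ref{se5}.

\subsection{Notations}\label{ss1.3}
\begin{itemize}
\item $\Dset$, $\oDset$ and $\Tset$ are the open unit disk, its closure and its boundary.
\item The relations $x=\frac12(z+1/z)$ and $y=\frac12(w+1/w)$ also apply to variables with subscripts or primes. For real $x_0$ with $|x_0|>1$ we take $z_0\in\Iset$, and likewise for $y_0$ and $w_0$.
\item $\Rset_{k,\ell}[x,y]$ consists of the real polynomials of degree at most $k$ in $x$ and $\ell$ in $y$. The space $\Rset_k[x]$ is defined similarly.
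\item $v_\ell(y)=[1,y,\dots,y^\ell]^t$.
\item ``For a.e.\ $x$'' refers to Lebesgue measure on $(-1,1)$.
\end{itemize}

\section{Jost polynomials and reproducing kernels}\label{se2}

Let $U_j$ be the Chebyshev polynomials of the second kind, with $U_{-1}=0$ and $U_{-j-2}=-U_j$. For $u(w)=\sum_{i=0}^{2m}u_iw^i\in\Rset_{2m}[w]$ and $k\ge m-1$ put
\begin{equation}\label{eq:pk}
p_k[u](y)=\frac{w^{k+1}u(1/w)-w^{-k-1}u(w)}{w-1/w}=\sum_{i=0}^{2m}u_iU_{k-i}(y).
\end{equation}
This polynomial has degree at most $k$. For $k\ge m$ its coefficient of $y^k$ is $2^ku(0)$. Writing $p_k=p_k[u]$, we have for $k\ge m$
\begin{equation}\label{eq:rec}
2yp_k=p_{k+1}+p_{k-1},\qquad u(w)=w^{k+1}\big(p_{k+1}(y)-wp_k(y)\big).
\end{equation}
For $\ell\ge m-1$ define
\begin{equation}\label{eq:K}
K_\ell[u](y,y')=\frac{p_{\ell+1}(y)p_\ell(y')-p_\ell(y)p_{\ell+1}(y')}{2(y-y')}.
\end{equation}
It has degree at most $\ell$ in each variable, and \eqref{eq:rec} gives
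\begin{equation}\label{eq:Kdiff}
K_\ell[u](y,y')=K_{\ell-1}[u](y,y')+p_\ell(y)p_\ell(y')\qquad\text{for }\ell\ge m.
\end{equation}

We use the result recalled in Section~\ref{ss1.1} in the following form; see \cite[Theorem 2.1]{GI17} and \cite{DS}.

\begin{Theorem}\label{th:1d}
Let $\nu$ be a measure on $\Rset$ with infinite compact support. Its recurrence coefficients satisfy $a_{k+1}=\frac12$, $b_k=0$ for all $k\ge m$ if and only if $\nu=\sigma_u$ for a Jost polynomial $u\in\Rset_{2m}[w]$. In this case, if $u$ is normalized by $u(0)>0$, then $p_k[u]$ is the $k$th orthonormal polynomial of $\nu$ for every $k\ge m$.
\end{Theorem}

By \eqref{eq:rec}, $\sigma_u$ determines $u$ up to sign. Note also that $\sigma_{cu}=c^{-2}\sigma_u$. The reproducing kernel of $\Rset_\ell[y]$ in $L^2(\nu)$ is
$$K^\nu_\ell(y,y')=v_\ell(y)^t\Big(\int v_\ell v_\ell^t\,d\nu\Big)^{-1}v_\ell(y').$$
The Christoffel--Darboux formula gives
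\begin{equation}\label{eq:CD}
K_\ell^{\sigma_u}=K_\ell[u]\qquad\text{for every Jost polynomial }u\in\Rset_{2m}[w]\text{ and }\ell\ge m.
\end{equation}
The next two lemmas recover $u$ from these kernels.

\begin{Lemma}\label{le:extract}
Let $\ell\ge2m$. There is a linear map, depending only on $\ell$ and $m$, which sends $K_\ell[u]$ to $u(w)u(w')$ for every $u\in\Rset_{2m}[w]$. In particular, $K_\ell[u]\ne0$ if $u\ne0$.
\end{Lemma}

\begin{proof}
Put $s_k(w)=(1/w-w)w^{k+1}p_k(y)=u(w)-w^{2k+2}u(1/w)$. Since $2(y-y')=(w'-w)(1-ww')/(ww')$, equation \eqref{eq:K} becomes
\begin{multline*}
(1-w^2)(1-w'^2)(1-ww')(w'-w)(ww')^{\ell}K_\ell[u](y,y')\\
=w's_{\ell+1}(w)s_\ell(w')-ws_\ell(w)s_{\ell+1}(w').
\end{multline*}
For $k\ge2m$ we have $s_k\equiv u \pmod{w^{2m+2}}$. If we delete from the right side all monomials of degree at least $2m+2$ in $w$ or in $w'$, we are therefore left with $(w'-w)u(w)u(w')$. It remains to divide by $w'-w$.
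\end{proof}

\begin{Lemma}\label{le:kernel}
Let $u\in\Rset_{2m}[w]$ and let $\nu$ have infinite compact support. If $K^\nu_\ell=K_\ell[u]$ for infinitely many $\ell$, then $u$ is a Jost polynomial and $\nu=\sigma_u$.
\end{Lemma}

\begin{proof}
We may assume $u(0)\ge0$. Let $\pi_k=\kappa_ky^k+\cdots$, $\kappa_k>0$, be the orthonormal polynomials of $\nu$. Suppose that $K^\nu_\ell=K_\ell[u]$ with $\ell\ge m$. Comparing the coefficients of $(y')^\ell$ by means of \eqref{eq:Kdiff}, we get $\kappa_\ell\pi_\ell=2^\ell u(0)p_\ell[u]$. Hence $u(0)>0$ and $\pi_\ell=p_\ell[u]$, and then $K^\nu_{\ell-1}=K_{\ell-1}[u]$. By descending induction from arbitrarily large $\ell$, we have $\pi_k=p_k[u]$ for all $k\ge m$.

Now \eqref{eq:rec} gives $a_{k+1}=\frac12$ and $b_k=0$ for $k\ge m$. By Theorem~\ref{th:1d}, $\nu=\sigma_{\tilde u}$ for a Jost polynomial $\tilde u$ with $p_k[\tilde u]=p_k[u]$ for $k\ge m$. The second formula in \eqref{eq:rec} shows that $\tilde u=u$.
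\end{proof}

\section{Matrix orthogonal polynomials}\label{se3}

Let $\cM$ be a linear map from $\Rset[x]$ to the real symmetric $l\times l$ matrices. For matrix polynomials put $\langle\sum F_ix^i,\sum G_jx^j\rangle=\sum F_i\cM(x^{i+j})G_j^t$. We call $\cM$ {\em positive} if $\langle F,F\rangle$ is positive definite for every monic $F$. In that case there are unique orthonormal matrix polynomials $P_k(x)$ whose leading coefficients are lower triangular with positive diagonal. They satisfy $xP_k=A_{k+1}P_{k+1}+B_kP_k+A_k^tP_{k-1}$. We are interested in the condition
\begin{equation}\label{eq:freeM}
A_{k+1}=\tfrac12I_l,\qquad B_k=0\qquad\text{for all }k\ge n.
\end{equation}

We need two known results. The first is \cite[Theorem 3.4 and Definition 3.3]{GI}; see also \cite{Ger,Kozhan,Kozhane}. Suppose that \eqref{eq:freeM} holds, and put
\begin{equation}\label{eq:Psi}
\hat\Psi(z)=z^n\big(P_n(x)-2zA_n^tP_{n-1}(x)\big),\qquad W(x)=\hat\Psi(1/z)^t\hat\Psi(z).
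\end{equation}
Then $W$ is a symmetric matrix polynomial of degree at most $2n$, positive definite on $(-1,1)$, with $W^{-1}$ integrable with respect to $\sigma$. Moreover,
\begin{equation}\label{eq:M}
\cM(F)=\int F(x)W(x)^{-1}d\sigma(x)+\sum_{j=1}^NF(x_j)\rho_j,\qquad F\in\Rset[x],
\end{equation}
where $z_1,\dots,z_N$ are the points of $\Iset$ at which $\hat\Psi$ is singular. Here $\rho_j=E_jL_j^{-1}$, the matrix $E_j$ is the orthogonal projection onto $\ker\hat\Psi(z_j)$, and
$$L_j=\frac{E_jW'(x_j)E_j}{2(z_j-1/z_j)}+I_l-E_j$$
is positive definite.

The second is the matrix Fej\'er--Riesz theorem \cite[Theorem 1]{YK}, \cite[Theorem 3.5]{GI}. If a real symmetric matrix polynomial $W$ of degree at most $2n$ is positive definite for a.e.\ $x$, then $W(x)=\Psi(1/z)^t\Psi(z)$ for a real matrix polynomial $\Psi$ of degree at most $2n$ which is invertible in $\Dset$.

The following reformulation eliminates $\hat\Psi$, so that each point mass can be tested separately. The insertion of zeros by Blaschke--Potapov factors in its proof is a standard device, cf.\ \cite{Kozhan}, and the contour integral is the one in \cite[Theorem 3.4]{GI}.

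\begin{Proposition}\label{pr:matrix}
A positive $\cM$ satisfies \eqref{eq:freeM} if and only if it has the form \eqref{eq:M}, where
\begin{enumerate}[\rm(a)]
\item $W$ is a real symmetric matrix polynomial of degree at most $2n$, positive definite for a.e.\ $x$, and $W^{-1}$ is integrable with respect to $\sigma$;
\item $z_1,\dots,z_N\in\Iset$ are distinct, and the $\rho_j$ are positive semidefinite with
\begin{equation}\label{eq:local}
W(x_j)\rho_j=0,\qquad \rho_jW'(x_j)\rho_j=2(z_j-1/z_j)\rho_j.
\end{equation}
\end{enumerate}
\end{Proposition}

\begin{proof}
Necessity follows from the result quoted above, since $W(x_j)E_j=0$ and $L_j$ commutes with $E_j$.

For sufficiency, start with the Fej\'er--Riesz factor $\Psi$ of $W$ and modify it for $j=1,\dots,N$ in turn. At step $j$ the matrix $\Psi(z_j)$ is invertible. Let $\Pi$ be the orthogonal projection onto the range of $\Psi(z_j)\rho_j$, and replace $\Psi$ by $\Theta\Psi$, where
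$$\Theta(z)=I_l-\Pi+\frac{z-z_j}{1-z_jz}\,\Pi .$$
Since $\Psi(1/z_j)^t\Psi(z_j)\rho_j=W(x_j)\rho_j=0$, we have $\Pi\Psi(1/z_j)=0$, so $\Theta\Psi$ is a polynomial. Its degree is at most $2n$ because $\Theta$ is bounded at infinity. Also $\Theta(1/z)^t\Theta(z)=I_l$, and $\Theta$ is holomorphic and invertible in $\Dset\setminus\{z_j\}$.

After $N$ steps we still have $W(x)=\Psi(1/z)^t\Psi(z)$, and $\Psi$ has the following properties. We have $\Psi(z_j)\rho_j=0$ for each $j$. The function $\Psi^{-1}$ is holomorphic in $\Dset$ apart from at most simple poles at the $z_j$. Its residue $M_j$ at $z_j$ has the same range as $\rho_j$. Multiplying $\Psi$ on the left by a constant orthogonal matrix, we make $\Psi(0)$ lower triangular with positive diagonal.

Expanding $\Psi\Psi^{-1}=I_l$ at $z_j$ gives $\Psi(z_j)M_j=0$ and $\Psi'(z_j)M_j=I_l-\Psi(z_j)C$ for some matrix $C$. Differentiate $W(x)=\Psi(1/z)^t\Psi(z)$ at $z=z_j$, and multiply by $\rho_j$ on the left and $M_j$ on the right. Since $\rho_jW(x_j)=0$, we obtain
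$$\frac{z_j-1/z_j}{2z_j}\,\rho_jW'(x_j)M_j=\rho_j\Psi(1/z_j)^t\Psi'(z_j)M_j=\rho_j\Psi(1/z_j)^t.$$
By \eqref{eq:local}, $\rho_jW'(x_j)M_j=2(z_j-1/z_j)M_j$. Therefore
\begin{equation}\label{eq:res}
\Psi(1/z_j)\rho_j=\frac{(z_j-1/z_j)^2}{z_j}M_j^t.
\end{equation}

For $k\ge n-1$ let
$$G_k(x)=\frac{z^{k+1}\Psi(1/z)-z^{-k-1}\Psi(z)}{z-1/z}.$$
As in \eqref{eq:pk}, $G_k$ has degree at most $k$, and its leading coefficient is $2^k\Psi(0)$ if $k\ge n$. The integrability of $\operatorname{tr}W^{-1}$ means that the rational function $(z-1/z)\Psi(z)^{-1}$ is square integrable on $\Tset$, so it has no poles there. Using $W=\Psi(z)^t\Psi(1/z)$ and the symmetry $z\mapsto1/z$, we find for $F\in\Rset[x]$
$$\int FG_kW^{-1}d\sigma=-\frac1{2\pi i}\oint_{\Tset}F(x)z^k(z-1/z)\big(\Psi(z)^{-1}\big)^t\,dz.$$
By \eqref{eq:res}, the pole at $z_j$ contributes $-F(x_j)G_k(x_j)\rho_j$, which cancels the point mass. The origin contributes $0$ if $\deg F<k$, and $2^{-k}(\Psi(0)^{-1})^t$ if $F=x^k$. Hence $G_k=P_k$ for $k\ge n$. The relation $2xG_k=G_{k+1}+G_{k-1}$ now gives \eqref{eq:freeM}.
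\end{proof}

\section{Two variable measures}\label{se4}

For a positive functional $\cL$ on $\Rset[x,y]$ put $\cM_\ell(F)=\cL\big(F(x)v_\ell(y)v_\ell(y)^t\big)$. This is a positive matrix functional. If $P^\ell_k$ are its orthonormal polynomials, then $P_{k,\ell}=P_k^\ell(x)v_\ell(y)$. Thus \eqref{eq:freea} holds for a given $\ell$ and all $k\ge n$ exactly when $\cM_\ell$ satisfies \eqref{eq:freeM}.

For a polynomial $p(x,w)$ with $\deg_wp\le2m$ we write
$$p_k(y;x)=p_k[p(x,\cdot)](y),\qquad K_\ell(x;y,y')=K_\ell[p(x,\cdot)](y,y'),$$
$$J(x,y)=\partial_xp_m\,\partial_yp_{m+1}-\partial_yp_m\,\partial_xp_{m+1}.$$
By \eqref{eq:rec}, if two consecutive $p_k$ vanish at a point, then all of them do. At such a point the Jacobian of $(p_k,p_{k+1})$ equals $J$ for every $k$.

\subsection{One-sided condition: the singular part}\label{ss4.1}
In this subsection $q(x)$ and $p(x,w)$ are real polynomials with
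$$\deg q+2\deg_xp\le2n,\qquad\deg_wp\le2m.$$
We assume that $p(x_0,\cdot)$ is not the zero polynomial for any $x_0\in\Rset$. We also assume that, for a.e.\ $x$, we have $q(x)>0$ and $p(x,\cdot)$ is a Jost polynomial.

\begin{Theorem}\label{th:oneside}
Let $\mu$ be a finite, compactly supported measure of the form
\begin{equation}\label{eq:oneside}
d\mu=d\sigma_{p(x,\cdot)}(y)\,\frac{d\sigma(x)}{q(x)}+\sum_{j=1}^N\delta_{x_j}\otimes\nu_j,
\end{equation}
where $z_1,\dots,z_N\in\Iset$ are distinct and the $\nu_j$ are nonzero measures on $\Rset$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item Equation \eqref{eq:freea} holds for all $k\ge n$ and $\ell\ge m$.
\item There are infinitely many $\ell$ such that \eqref{eq:freea} holds for all $k\ge n$.
\item Each $\nu_j$ is of one of the following two types.
\begin{enumerate}[\rm(A)]
\item $q(x_j)=0$, $c_j=q'(x_j)/\big(2(z_j-1/z_j)\big)$ is positive, $p(x_j,\cdot)$ is a Jost polynomial, and $\nu_j=c_j^{-1}\sigma_{p(x_j,\cdot)}$.
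\item $\nu_j$ has finite support, and each of its atoms $y_0$ satisfies
$$p_m(y_0;x_j)=p_{m+1}(y_0;x_j)=0,\qquad q(x_j)J(x_j,y_0)\,\nu_j(\{y_0\})=4(z_j-1/z_j).$$
\end{enumerate}
\end{enumerate}
\end{Theorem}

\begin{proof}
For $\ell\ge m$ define $W_\ell$ by $v_\ell(y)^tW_\ell(x)v_\ell(y')=q(x)K_\ell(x;y,y')$. This is a symmetric matrix polynomial of degree at most $2n$. By \eqref{eq:CD}, $\cM_\ell$ has the form \eqref{eq:M} with $W=W_\ell$ and $\rho_j=\int v_\ell v_\ell^t\,d\nu_j$. A compactly supported matrix measure is determined by its moments. So, by Proposition~\ref{pr:matrix}, equation \eqref{eq:freea} holds for this $\ell$ and all $k\ge n$ if and only if \eqref{eq:local} holds for every $j$. The implication (i)$\Rightarrow$(ii) is trivial.

(iii)$\Rightarrow$(i). For type (A), we have $W_\ell(x_j)=0$, and \eqref{eq:CD} gives $W_\ell'(x_j)=2(z_j-1/z_j)\rho_j^{-1}$. Hence \eqref{eq:local} holds.

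For type (B), let $y_0\ne y_1$ be atoms of $\nu_j$. All $p_k$ vanish at $(x_j,y_0)$ and at $(x_j,y_1)$. From \eqref{eq:K} and its confluent form $K_\ell(x;y,y)=\frac12(p_\ell\,\partial_yp_{\ell+1}-p_{\ell+1}\partial_yp_\ell)$ we get
\begin{equation}\label{eq:dK}
K_\ell(x_j;\cdot,y_0)=0,\quad \partial_xK_\ell(x_j;y_0,y_1)=0,\quad \partial_xK_\ell(x_j;y_0,y_0)=\tfrac12J(x_j,y_0).
\end{equation}
Let $V$ be the matrix whose columns are the vectors $v_\ell$ at the atoms, and let $\Lambda$ be the diagonal matrix of the masses. Then \eqref{eq:dK} gives
\begin{equation}\label{eq:V}
W_\ell(x_j)V=0,\qquad V^tW'_\ell(x_j)V=2(z_j-1/z_j)\Lambda^{-1}.
\end{equation}
Since $\rho_j=V\Lambda V^t$, this implies \eqref{eq:local}.

(ii)$\Rightarrow$(iii). Let $\ell$ run over the sufficiently large values provided by (ii). Suppose first that $\nu_j$ has infinite support. Then $\rho_j$ is invertible, so $W_\ell(x_j)=0$. By Lemma~\ref{le:extract}, $K_\ell(x_j;\cdot,\cdot)\ne0$, and therefore $q(x_j)=0$. The second identity in \eqref{eq:local} now reads $K_\ell^{\nu_j}=c_jK_\ell(x_j;\cdot,\cdot)$. The coefficient of $(yy')^\ell$ is positive on the left, and equals $4^\ell c_j\,p(x_j,0)^2$ on the right. Hence $c_j>0$. Lemma~\ref{le:kernel}, applied to $c_j\nu_j$, shows that $\nu_j$ is of type (A).

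Suppose next that $\nu_j$ has finite support. For large $\ell$ the columns of $V$ are independent, so \eqref{eq:local} implies \eqref{eq:V}. For an atom $y_0$ put $h_\ell(x)=K_\ell(x;y_0,y_0)$. Then
\begin{equation}\label{eq:h}
q(x_j)h_\ell(x_j)=0,\qquad q'(x_j)h_\ell(x_j)+q(x_j)h_\ell'(x_j)=\frac{2(z_j-1/z_j)}{\nu_j(\{y_0\})}\ne0.
\end{equation}
If $q(x_j)\ne0$, the first equation determines $h_\ell(x_j)$. If $q(x_j)=0$, the second one does. In both cases $h_\ell(x_j)$ has the same value for infinitely many $\ell$. But $h_k(x_j)-h_{k-1}(x_j)=p_k(y_0;x_j)^2\ge0$ by \eqref{eq:Kdiff}. Hence $p_k(y_0;x_j)=0$ for all large $k$, and so for all $k$. Substituting \eqref{eq:dK} into \eqref{eq:h} shows that $\nu_j$ is of type (B).
\end{proof}

\begin{Remark}
The first term in \eqref{eq:oneside} can have mass on curves $y=y_0(x)$, which come from zeros $w_0(x)\in\Iset$ of $p(x,\cdot)$. An example is given in \cite[Section 7.2.2]{GI}. By Theorem~\ref{th:main}, the additional condition \eqref{eq:freeb} forces these curves to be horizontal.
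\end{Remark}

\subsection{Two-sided condition: the classification}\label{ss4.2}
The definitions in Section~\ref{ss1.2} are symmetric in the two variables. The exchange sends $\omega(z,w)$ to $\omega(w,z)$, swaps $\phi$ with $\psi$ and $f$ with $g$, and preserves $\Delta$. We use the mirror image of each statement freely. The first two lemmas put \eqref{eq:mu} in the form \eqref{eq:oneside}, and they use the notation \eqref{eq:pq}.

\begin{Lemma}\label{le:strip}
Suppose that $\omega$ satisfies {\rm(A1)}, that $\phi(0)=\psi(0)=1$, and that the measure \eqref{eq:BS} is finite. Then the following hold for a.e.\ $x$. The polynomial $\omega(z,\cdot)\,\omega(1/z,\cdot)$ has no zeros in $\oDset$. The polynomial $p(x,\cdot)$ is a Jost polynomial if and only if $\psi$ is, and in that case
$$d\sigma_{p(x,\cdot)}(y)=\frac{d\sigma_\psi(y)}{\Omega(x,y)}.$$
\end{Lemma}

\begin{proof}
By (A1), $\omega$ does not vanish identically when one variable is fixed. Hurwitz's theorem then shows that $\omega\ne0$ on $\Tset\times\Dset$. Also, $\omega(z,\pm1)=0$ for only finitely many $z$. By Tonelli's theorem, $\int d\sigma(y)/|p(x,w)|^2<\infty$ for a.e.\ $x$, which excludes zeros on $\Tset\setminus\{\pm1\}$. This proves the first claim.

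Consequently $p(x,\cdot)$ and $\psi$ have the same zeros in $\oDset$, with the same multiplicities. At such a zero $w_0\in\Iset$ we have
$$\partial_wp(x,w_0)\,p(x,1/w_0)=\psi'(w_0)\psi(1/w_0)\,\Omega(x,y_0).$$
Here $\Omega(x,y_0)=|\omega(z,w_0)\omega(z,1/w_0)|^2$ is positive for all but finitely many $x\in(-1,1)$. The remaining claims follow from \eqref{eq:sigmau}.
\end{proof}

\begin{Lemma}\label{le:mass}
Suppose that $\deg_wp\le2m$, and let $(z_0,w_0)\in\Iset^2$ be a common zero of $f$ and $g$.
\begin{enumerate}[\rm(a)]
\item If $\phi(z_0)=0$, then
$$\Delta(z_0,w_0)=z_0\phi'(z_0)\phi(1/z_0)\cdot w_0\,\partial_wp(x_0,w_0)\,p(x_0,1/w_0).$$
\item If $\phi(z_0)\ne0$, then $p_m(y_0;x_0)=p_{m+1}(y_0;x_0)=0$ and
$$4\Delta(z_0,w_0)=(z_0-1/z_0)(w_0-1/w_0)^2q_1(x_0)J(x_0,y_0).$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\alpha=p(x,w)$ and $\beta=p(x,1/w)$. Then
$$\alpha=g\,\omega(z,w),\qquad q_1\beta=f\,\phi(1/z)\psi(1/w)\omega(1/z,1/w).$$
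Hence $\Delta=\{q_1\beta,\alpha\}$ at a common zero of $f$ and $g$. If $\phi(z_0)=0$, then at this point $\partial_w(q_1\beta)=0$ and $\partial_z(q_1\beta)=\phi'(z_0)\phi(1/z_0)\beta$. This proves (a).

If $\phi(z_0)\ne0$, then $\omega(z_0,1/w_0)=0$. So $\alpha=\beta=0$ and $\Delta=q_1\{\beta,\alpha\}$ at this point. By \eqref{eq:pk}, the pair $(p_m,p_{m+1})$ is obtained from $(\beta,\alpha)$ by a matrix with determinant $1/(w-1/w)$. The Jacobian of $(x,y)$ with respect to $(z,w)$ is $(z-1/z)(w-1/w)/(4zw)$. The chain rule now gives (b).
\end{proof}

Thus the mass assigned to $(x_0,y_0)$ in \eqref{eq:mu} equals $\rho_\phi(z_0)\rho_{p(x_0,\cdot)}(w_0)$ in case (a). In case (b) it is the mass prescribed for type (B). We also note that, at a zero $z_0\in\Iset$ of a Jost polynomial $\phi$,
\begin{equation}\label{eq:rhoq}
\rho_\phi(z_0)=2(z_0-1/z_0)/q_1'(x_0).
\end{equation}

The next lemma transfers \eqref{eq:freeb} to the conditional measures.

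\begin{Lemma}\label{le:fiber}
Let $\mu$ be a compactly supported measure whose restriction to $[-1,1]\times\Rset$ is $d\mu_x(y)\,d\sigma(x)$, where $\mu_x$ has infinite support for a.e.\ $x$. Suppose that there are infinitely many $k$ such that \eqref{eq:freeb} holds for all $\ell\ge m$. Then for a.e.\ $x$ the recurrence coefficients of $\mu_x$ satisfy $a_{\ell+1}(x)=\frac12$ and $b_\ell(x)=0$ for all $\ell\ge m$.
\end{Lemma}

\begin{proof}
Let $Y$ be multiplication by $y$ in $L^2(\mu)$, which is a bounded operator. Let $\Pi_{k,j}$ be the orthogonal projection onto $\Rset_{k,j}[x,y]$, with $\Pi_{k,-1}=0$, and put $D_{k,j}=\Pi_{k,j}-\Pi_{k,j-1}$. The entries of $\Pt_{k,j}$ form an orthonormal basis of the range of $D_{k,j}$. Fix $\ell\ge m$. Equation \eqref{eq:freeb} implies, for every $F\in L^2(\mu)$,
$$\langle YD_{k,\ell}F,D_{k,\ell}F\rangle=0,\qquad 2\|D_{k,\ell+1}YD_{k,\ell}F\|=\|D_{k,\ell}F\|.$$
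As $k\to\infty$, $\Pi_{k,j}$ converges strongly to the projection onto the closure $H_j$ of the polynomials of degree at most $j$ in $y$. So $D_{k,j}$ converges strongly to the projection $D_j$ onto $H_j\ominus H_{j-1}$. Passing to the limit along the given values of $k$, we obtain
\begin{equation}\label{eq:limit}
\langle YF,F\rangle=0,\qquad 2\|D_{\ell+1}YF\|=\|F\|\qquad\text{for }F\in H_\ell\ominus H_{\ell-1}.
\end{equation}

Let $\pi_j(y;x)$ be the orthonormal polynomials of $\mu_x$. Let $E\subset(-1,1)$ be any Borel set on which $\pi_0,\dots,\pi_{\ell+1}$ exist and have bounded coefficients. Polynomials in $x$ are dense in $L^2$ of the $x$-marginal of $\mu$. Therefore, if $h(x)$ is bounded and vanishes off $E$, and $j\le\ell+1$, then $h(x)\pi_j(y;x)\in H_j$. This function is orthogonal to $H_{j-1}$ by Fubini's theorem.

Take $F=\chi_E(x)\pi_\ell(y;x)$. Then $YF=\chi_E\,(a_{\ell+1}\pi_{\ell+1}+b_\ell\pi_\ell+a_\ell\pi_{\ell-1})$, where the recurrence coefficients are bounded because $\mu$ has compact support. Hence \eqref{eq:limit} gives
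$$\int_Eb_\ell\,d\sigma=0,\qquad\int_E(4a_{\ell+1}^2-1)\,d\sigma=0.$$
Countably many such sets $E$ cover almost all of $(-1,1)$, and the identities hold for all their Borel subsets. The lemma follows.
\end{proof}

The last lemma is a variant of \cite[Lemmas 4.13 and 4.15]{GI}. The counting of zeros in its proof goes back to stability tests such as \cite{Strintzis}. We work in the unique factorization domain $\cR=\Rset[z^{\pm1},w^{\pm1}]$.

\begin{Lemma}\label{le:omega}
Let $r(x,w)$ and $\rh(z,y)$ be real polynomials with no nonconstant factor depending on only one variable. Suppose that $r(x,\cdot)$ has no zeros in $\oDset$ for a.e.\ $x$, and $\rh(\cdot,y)$ has no zeros in $\oDset$ for a.e.\ $y$. Suppose also that $r(x,w)r(x,1/w)$ and $\rh(z,y)\rh(1/z,y)$ are associates in $\cR$. Then there is $\omega$ satisfying {\rm(A1)}, unique up to a positive factor, such that for some real constants $c,\hat c$
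\begin{equation}\label{eq:r}
r(x,w)=c\,\omega(z,w)\omega(1/z,w),\qquad \rh(z,y)=\hat c\,\omega(z,w)\omega(z,1/w).
\end{equation}
\end{Lemma}

\begin{proof}
Neither $r$ nor $\rh$ vanishes identically when one variable is fixed, so they have no nonunit factors in $\cR$ depending on only one variable. We claim that $r(x,w)$ and $r(x,1/w)$ are coprime. Otherwise a common irreducible factor would have a root $w\ne0$ for all but finitely many $z\in\Tset$. One of $w$ and $1/w$ lies in $\oDset$, contrary to the hypothesis. In the same way, $\rh(z,y)$ and $\rh(1/z,y)$ are coprime.

Let $\omega=\gcd(r,\rh)$, chosen to be a polynomial divisible by neither $z$ nor $w$. Applying $z\mapsto1/z$, we see that $\omega(1/z,w)=\gcd\big(r(x,w),\rh(1/z,y)\big)$. Since $r$ divides the product of the coprime elements $\rh(z,y)$ and $\rh(1/z,y)$, we get $r=cz^iw^j\omega(z,w)\omega(1/z,w)$. Invariance under $z\mapsto1/z$ gives $i=0$, and $r(x,0)\not\equiv0$ gives $j=0$. The formula for $\rh$ follows by symmetry.

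Conversely, suppose that \eqref{eq:r} holds. Then $\omega(1/z,w)$ divides $r(x,w)$ and $\omega(z,1/w)$ divides $r(x,1/w)$, so these two are coprime. Hence $\omega=\gcd(r,\rh)$, which gives uniqueness.

It remains to show that $\omega\ne0$ in $\Dset^2$, after which we can normalize $\omega(0,0)>0$. By \eqref{eq:r}, $\omega(\cdot,w)$ has no zeros in $\Dset$ for a.e.\ $w\in\Tset$. By Hurwitz's theorem this holds for all $w\in\Tset$. Choose $\zeta\in\Tset$ such that $\omega(\zeta,\cdot)$ has no zeros in $\oDset$. For $z$ in the connected set $\Dset\cup\{\zeta\}$, the polynomial $\omega(z,\cdot)$ has no zeros on $\Tset$. By the argument principle its number of zeros in $\Dset$ is constant, and so it is $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The implication (i)$\Rightarrow$(ii) is trivial.

\smallskip
\noindent{\em Proof of {\rm(iii)}$\Rightarrow${\rm(i)}.}
The measure \eqref{eq:mu} has compact support. It is finite on the square by (A2) and on the segments by (A3). By Lemma~\ref{le:strip} it has the form \eqref{eq:oneside} with $q=q_1$. The degree conditions of Section~\ref{ss4.1} hold by \eqref{eq:deg}, and $p(x_0,\cdot)\ne0$ for every $x_0$ by (A1). Let $z_0\in\Iset$, and let $\nu$ be the part of $\mu$ on the line $x=x_0$.

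Suppose that $\phi(z_0)=0$. Then $f(z_0,\cdot)=0$. Since $\omega\ne0$ on $\Iset^2$, the functions $g(z_0,\cdot)$ and $p(x_0,\cdot)$ have the same zeros in $\Iset$. By (A3) and Lemma~\ref{le:mass}(a), each such zero $w_0$ gives a point of $Z_0\subset S$, with mass $\rho_\phi(z_0)\rho_{p(x_0,\cdot)}(w_0)$. Also $q_2(y)\Omega(x_0,y)=p(x_0,w)p(x_0,1/w)$. Hence $\nu=\rho_\phi(z_0)\sigma_{p(x_0,\cdot)}$, which is of type (A) by \eqref{eq:rhoq}.

If $\phi(z_0)\ne0$, then $\nu$ is zero or of type (B), by Lemma~\ref{le:mass}(b). Theorem~\ref{th:oneside} now gives \eqref{eq:freea}, and \eqref{eq:freeb} follows by symmetry.

\smallskip
\noindent{\em Proof of {\rm(ii)}$\Rightarrow${\rm(iii)}.}
We proceed in four steps.

{\em Step 1: the measure.} Apply Proposition~\ref{pr:matrix} to one of the functionals $\cM_\ell$, and likewise with the variables exchanged. We find $R$ such that $\cL(x^{2j})$ and $\cL(y^{2j})$ are at most $\cL(1)R^{2j}$ for all $j$. For a polynomial $F\ne0$ put $t_s=\cL(x^{2^s}F^2)/\cL(F^2)$. The Cauchy--Schwarz inequality gives $t_s^2\le t_{s+1}$ and $t_s\le C_FR^{2^s}$, so $t_1\le R^2$. Thus multiplication by $x$ is bounded with respect to $\cL$, and so is multiplication by $y$. By the spectral theorem for commuting self-adjoint operators, $\cL$ is integration against a compactly supported measure $\mu$.

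For each $\ell$ provided by (ii), Proposition~\ref{pr:matrix} gives a representation \eqref{eq:M} of $\cM_\ell$ with a polynomial $W_\ell$ of degree at most $2n$. The matrix measure in this representation must be $E\mapsto\int_{E\times\Rset}v_\ell v_\ell^t\,d\mu$. Its upper left entry shows that the $x$-marginal of $\mu$ is absolutely continuous on $[-1,1]$, and is carried by finitely many points elsewhere. The same is true of the $y$-marginal. Disintegrating $\mu$, we obtain
$$d\mu=d\mu_x(y)\,d\sigma(x)+\sum_{j=1}^N\delta_{x_j}\otimes\nu_j,\qquad
\int v_\ell v_\ell^t\,d\mu_x=W_\ell(x)^{-1}\quad\text{for a.e.\ }x.$$
This holds for infinitely many $\ell$, so a.e.\ $\mu_x$ has infinite support.

{\em Step 2: the conditional measures.} By Lemma~\ref{le:fiber} and Theorem~\ref{th:1d}, for a.e.\ $x$ we have $\mu_x=\sigma_{u_x}$ with a Jost polynomial $u_x\in\Rset_{2m}[w]$. Choose $\ell\ge2m$ as in Step 1. Then $K_\ell[u_x]=v_\ell(y)^tW_\ell(x)v_\ell(y')$ by \eqref{eq:CD}. By Lemma~\ref{le:extract}, there is a real polynomial $T$, of degree at most $2n$ in $x$ and $2m$ in $w$ and $w'$, such that
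$$u_x(w)u_x(w')=T(x,w,w')\qquad\text{for a.e.\ }x.$$
Write $T(x,w,0)=d(x)p^*(x,w)$, where $p^*$ has no nonconstant factor depending only on $x$. Since $T(x,w,w')T(x,0,0)=T(x,w,0)T(x,w',0)$ and $T(x,0,0)\not\equiv0$, we have
$$T(x,w,w')=q^*(x)\,p^*(x,w)\,p^*(x,w')$$
with $q^*$ rational. By Gauss's lemma $q^*$ is a polynomial. For a.e.\ $x$ it is positive, and $u_x=\pm\sqrt{q^*(x)}\,p^*(x,\cdot)$.

We have $p^*(x,0)\not\equiv0$, so we can write $p^*=\psi(w)r(x,w)$, where $\psi(0)=1$ and $r$ has no nonconstant factor depending on only one variable. Outside $[-1,1]$ the $y$-marginal of $\mu$ is carried by a finite set. So for a.e.\ $x$ the atoms of $\mu_x$ lie in this set. Consequently the zeros of $p^*(x,\cdot)$ in $\oDset$ lie in a finite set which does not depend on $x$. For each $w_0$ in the latter set, $r(x,w_0)=0$ for only finitely many $x$. Hence $r(x,\cdot)$ has no zeros in $\oDset$ for a.e.\ $x$.

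Exchanging the variables, we obtain in the same way $\hat q^*(y)$ and $\ph^*=\phi(z)\rh(z,y)$, with $\phi(0)=1$.

{\em Step 3: the measure on $\Gamma$.} The two descriptions of the density of $\mu$ on the square must agree. Therefore
$$q^*(x)\,\psi(w)\psi(1/w)\,r(x,w)r(x,1/w)=\hat q^*(y)\,\phi(z)\phi(1/z)\,\rh(z,y)\rh(1/z,y).$$
Discarding the irreducible factors which depend on only one variable, we see that Lemma~\ref{le:omega} applies. It gives $\omega$ satisfying (A1) and \eqref{eq:r}. Cancelling $\Omega$, we get
$$\frac{c^2q^*(x)}{\phi(z)\phi(1/z)}=\frac{\hat c^{\,2}\,\hat q^*(y)}{\psi(w)\psi(1/w)}.$$
Both sides must equal a constant $\kappa>0$. Replace $\omega$ by $\kappa^{1/4}\omega$ and use the notation \eqref{eq:pq}. Then $T=q_1(x)p(x,w)p(x,w')$, and the mirror identity holds as well.

It follows that $\mu$ has the form \eqref{eq:oneside} with $q=q_1$, and that its restriction to the square is \eqref{eq:BS}. The degree bounds on $T$ give \eqref{eq:deg}. By Lemma~\ref{le:strip} and its mirror image, $\phi$ and $\psi$ are Jost polynomials, and the restriction of $\mu$ to $\Gamma$ is the first term of \eqref{eq:mu}. In particular (A2) holds.

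{\em Step 4: the point masses.} By Step 1, outside $\Gamma$ the measure $\mu$ is carried by a finite set. Let $z_0\in\Iset$, and let $\nu$ be the part of $\mu$ on the line $x=x_0$. By Step 3, $\nu$ has infinite support if and only if $\phi(z_0)=0$. We apply Theorem~\ref{th:oneside}. If $\phi(z_0)=0$, then $\nu$ is of type (A). So $p(x_0,\cdot)$ is a Jost polynomial, and $\nu=\rho_\phi(z_0)\sigma_{p(x_0,\cdot)}$ by \eqref{eq:rhoq}. Together with the mirror statement, this proves (A3). If $\phi(z_0)\ne0$, then $\nu$ is zero or of type (B).

Let $S\subset\Iset^2$ be the set of $(z_0,w_0)$ for which $(x_0,y_0)$ is an atom of $\mu$. Such a point satisfies $p(x_0,w_0)=0$. This follows from \eqref{eq:sigmau} for type (A), and from \eqref{eq:rec} for type (B). Since $\omega(z_0,w_0)\ne0$, we get $g(z_0,w_0)=0$. By symmetry, $f(z_0,w_0)=0$ as well. Lemma~\ref{le:mass} now shows that $\Delta(z_0,w_0)>0$ and that the mass is the one in \eqref{eq:mu}. Thus $S\subset Z$.

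Finally, let $(z_0,w_0)\in Z$ with $\phi(z_0)=0$. Then $p(x_0,w_0)=0$, so $y_0$ is an atom of $\sigma_{p(x_0,\cdot)}$, and $(z_0,w_0)\in S$. The case $\psi(w_0)=0$ is symmetric. Hence $Z_0\subset S$, and (iii) is proved.

\smallskip
\noindent{\em Uniqueness.} By Lemma~\ref{le:strip}, the conditional measures of \eqref{eq:mu} determine $\sqrt{q_1(x)}\,p(x,\cdot)$ up to sign for a.e.\ $x$. Since $p$ has no nonconstant factor depending only on $x$, they determine $p$ up to a constant. This determines $\psi$, and it determines $\omega(z,w)\omega(1/z,w)$ up to a constant. In the same way we recover $\phi$, and $\omega(z,w)\omega(z,1/w)$ up to a constant. By Lemmas~\ref{le:strip} and \ref{le:omega}, $\omega$ is determined up to a positive factor, and the density on the square fixes this factor. The set $S$ is read off from the atoms.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:ac}]
The hypothesis excludes segments and atoms in \eqref{eq:mu}, so $\mu$ is the measure \eqref{eq:BS}. The Jost polynomials $\phi$ and $\psi$ have no zeros on $\Tset\setminus\{\pm1\}$, so $q_1$ and $q_2$ are positive on $(-1,1)$. By \eqref{eq:deg} we can take $n_0=\deg_z\omega$, $n_1=n-n_0$, $m_0=\deg_w\omega$ and $m_1=m-m_0$.
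\end{proof}

\begin{Remark}\label{re:finite}
Only finitely many measures satisfying \eqref{eq:free} can share the same absolutely continuous part. Indeed, the density determines $q_1$, $q_2$ and $\Omega$ up to constants, which leaves finitely many choices for $\phi$ and $\psi$. For a.e.\ $x$, the polynomial $\omega(z,\cdot)\omega(1/z,\cdot)$ is the stable Fej\'er--Riesz factor of $\Omega(x,\cdot)$, and similarly in the other variable. So $\Omega$ determines $\omega$, by Lemma~\ref{le:omega}. Each admissible triple gives exactly $2^{|Z\setminus Z_0|}$ measures.
\end{Remark}

\section{Explicit examples}\label{se5}

\subsection{Example 1: an isolated point mass}\label{ss5.1}
Suppose that
$$\omega(z,w)=1-az-bw-czw,\qquad a,b,c\in\Rset,\quad c+ab\ne0,$$
has no zeros in $\oDset^2$. Equivalently, $|b+cz|<|1-az|$ for all $z\in\oDset$. The condition $c+ab\neq0$ says that $\omega$ has no nonconstant factor depending on only one variable. The triple $(\omega,1,1)$ is admissible, $Z_0$ is empty, and \eqref{eq:deg} holds with $n=m=1$. We have $p(x,w)=u_0+u_1w+u_2w^2$, where
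$$u_0=1+a^2-2ax,\qquad u_2=b^2+c^2+2bcx.$$

The equation $f=0$ gives $w=(b+cz)/(1-az)$. Then $g=0$ becomes $u_0(x)=u_2(x)$, that is,
$$2(a+bc)x=1+a^2-b^2-c^2.$$
Note that $u_0>u_2$ on $[-1,1]$. So $f$ and $g$ have no common zero in $\Iset^2$ if $a+bc=0$. By symmetry, they have none if $b+ac=0$. In all other cases they have exactly one, and it is given by
$$x_0=\frac{1+a^2-b^2-c^2}{2(a+bc)},\qquad y_0=\frac{1+b^2-a^2-c^2}{2(b+ac)}.$$
Here $z_0$ has the sign of $a+bc$, and $w_0\ne0$ because
$$u_2(x_0)=u_0(x_0)=\frac{(b+ac)(c+ab)}{a+bc}\ne0.$$
From $p_0=u_0-u_2$ and $p_1=2u_0y+u_1$ we find $J(x_0,y_0)=-4(b+ac)(c+ab)$. By Lemma~\ref{le:mass}(b), the coefficient of $\delta_{(x_0,y_0)}$ in \eqref{eq:mu} would be
$$\frac{1/z_0-z_0}{(b+ac)(c+ab)},$$
and $(z_0,w_0)\in Z$ exactly when this number is positive.

In view of Remark~\ref{re:finite}, the number of measures which satisfy \eqref{eq:free} and have absolutely continuous part $d\sigma(x)d\sigma(y)/\Omega$ is two if
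$$(a+bc)(b+ac)(c+ab)>0,$$
and one otherwise. Thus the isolated mass occurs on an open set of parameters. For $a=b=\frac25$ and $c=0$ we get $z_0=w_0=\frac12$ and the two measures \eqref{eq:ex}.

\subsection{Example 2: segments}\label{ss5.2}
Let $0<|c_1|<1<|c_2|$, and take
$$\omega=\frac{1-c_1zw}{\sqrt[4]{1-c_1^2}},\qquad\phi=1-c_2z,\qquad\psi=1.$$
At the zero $z_0=1/c_2$ of $\phi$ we have $\rho_\phi(z_0)=1-c_2^{-2}$ and
$$p(x_0,w)=\frac{(1-c_1w/c_2)(1-c_1c_2w)}{\sqrt{1-c_1^2}}.$$
This is a Jost polynomial, so the triple is admissible. The functions $\omega(z,1/w)$ and $\omega(1/z,w)$ have no common zeros, so $Z=Z_0$. This set is empty if $|c_1c_2|\le1$. Otherwise it consists of the point $(1/c_2,1/(c_1c_2))$, with mass $1-(c_1c_2)^{-2}$. We recover the measures in \cite[(7.11)--(7.12)]{GI}.

Condition (A3) can fail. Take $\omega=1+czw^2$, $\phi=1-z/s$ and $\psi=1$, where $c,s\in(0,1)$. Conditions (A1) and (A2) hold, and at $z_0=s$ we have
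$$p(x_0,w)=(1+csw^2)(1+cw^2/s).$$
This is a Jost polynomial exactly when $c<s$, since otherwise it has nonreal zeros in $\oDset$. So a vertical segment can be added to the weight $1/(q_1\Omega)$, with \eqref{eq:free} preserved, if and only if $c<s$.

\end{document}
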